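\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\inte}{{\rm int\,}}
\newcommand{\conv}{{\rm conv\,}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Kd}{{\cal K}^d}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{algorithm}{Algorithm}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Inapproximability of\\ Densest Lattice Packings of Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the theorems of Minkowski and Hlawka, the density of a densest lattice
packing of a $d$-polytope can be estimated within a factor $2^d$ in randomized
polynomial time. We show that the base $2$ is optimal unless
${\rm NP}\subset{\rm BPP}$, even for centrally symmetric polytopes with
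polynomially many facets. For convex bodies given by a membership oracle it is
optimal unconditionally.
\end{abstract}

\section{Introduction}\label{sec:intro}

We work in $\R^d$ with the inner product $\langle\cdot,\cdot\rangle$ and the
norms $\|\cdot\|_\infty$ and $\|\cdot\|_1$, whose unit balls are the cube
$W^d=[-1,1]^d$ and the crosspolytope $O^d$. We write $\Kd$ for the family of
convex bodies with interior points and $\Kd_0$ for those with $K=-K$. Volume,
interior and convex hull are denoted by $\vol$, ${\rm int}$ and ${\rm conv}$,
and $\pm V$ stands for $V\cup(-V)$.

A lattice $\Lambda\subset\R^d$ is admissible for $K\in\Kd_0$ if $0$ is its only
point in $\inte K$. The least determinant of an admissible lattice is the
critical determinant $\Delta(K)$. The packing lattices of $K\in\Kd$ are the
admissible lattices of $K-K$, and so a densest lattice packing of $K$ has
density $\delta^*(K)=\vol(K)/\Delta(K-K)$. In particular,
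\begin{equation}\label{density}
 \delta^*(K)=\frac{\vol(K)}{2^d\,\Delta(K)},\qquad K\in\Kd_0 .
\end{equation}
For the geometry of numbers we refer to the books \cite{Cassels} and \cite{GL},
and for algorithmic questions on convex bodies to \cite{GLS}.

Efficient methods for finding $\delta^*(P)$ are known in small dimensions. Mount
and Silverman \cite{MS} treat symmetric polygons in linear time. Betke and Henk
\cite{BH} turned Minkowski's conditions for critical lattices into a practical
algorithm for $3$-polytopes and applied it to the regular and Archimedean
solids. They also discuss higher dimensions and conclude that new ideas would be
needed there.

For arbitrary $d\ge2$ there is only a very coarse general estimate. The theorems
of Minkowski and Hlawka (see \cite{GL}) give
$2^{-d}\vol(D)\le\Delta(D)\le\vol(D)/2$ for $D\in\Kd_0$, and thus
\begin{equation}\label{classical}
 2\,\frac{\vol(K)}{\vol(K-K)}\;\le\;\delta^*(K)\;\le\;
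 2^d\,\frac{\vol(K)}{\vol(K-K)} .
\end{equation}
We say that an algorithm approximates $\delta^*$ within a factor $F$ if, with
probability at least $2/3$, it returns a number $A$ with
$A\le\delta^*(K)\le F\cdot A$. Dyer, Frieze and Kannan \cite{DFK} showed that
volumes can be approximated to any fixed relative accuracy in randomized
polynomial time. Hence \eqref{classical} yields the factor $F=2^d$. For a
symmetric body this amounts to returning $2^{-d}$ without reading the input.
The improvements of Hlawka's bound by Schmidt \cite{Schmidt} and, for the ball,
by Klartag \cite{Klartag} do not affect the exponential order.

Here we show that on the exponential scale no efficient algorithm can do better.

\begin{theorem}\label{main}
Let $0<\eps<1/2$ and let $L$ be a language in {\rm NP}. There is a randomized
polynomial time algorithm which assigns to a word $\omega$ a polytope
$P\in\Kd_0$, given by $d^{O(1)}$ rational inequalities, such that
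\begin{enumerate}
\item[{\rm i)}] if $\omega\notin L$, then always $\delta^*(P)\ge 2^{-\eps d}$;
\item[{\rm ii)}] if $\omega\in L$, then $\delta^*(P)\le 2^{-(1-\eps)d}$ with
probability at least $0.99$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $0<\eps<1/2$, and consider polytopes $P\in\Kd_0$ given by rational
inequalities.
\begin{enumerate}
\item[{\rm a)}] Unless ${\rm NP}\subset{\rm BPP}$, no randomized polynomial time
algorithm approximates $\delta^*(P)$ within the factor $2^{(1-\eps)d}$, and none
finds a lattice packing of $P$ of density at least $2^{-(1-\eps)d}\delta^*(P)$.
\item[{\rm b)}] Unless the polynomial hierarchy collapses, no set in {\rm NP}
contains all $P$ with $\delta^*(P)\ge2^{-\eps d}$ and no $P$ with
$\delta^*(P)\le2^{-(1-\eps)d}$.
\end{enumerate}
\end{corollary}

Part b) says that even for polytopes which nearly attain the upper bound in
\eqref{classical}, there are in general no short proofs of an exponential
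improvement of the lower bound. If the body is accessible only through a
membership oracle, then approximation within $2^{(1-\eps)d}$ needs exponentially
many queries, without any unproved hypothesis (Theorem \ref{oracle}).

The closest earlier results known to us are of two kinds. Those of the first
kind concern a {\em given lattice}. It is hard to find its shortest vector
(Ajtai \cite{Ajtai}, also by a randomized reduction) or to count the vertices of
its Voronoi cell \cite{DSV}. These results do not apply to $\delta^*$, which is
an optimum over all lattices. Those of the second kind concern the maximization
of a norm over a convex body \cite{BGKL}, \cite{Brieden}, \cite{BGKKLS}. From
them we take the idea of hiding a small protruding part of the body.

We proceed as follows. In section 2 we show that polynomially many random
translates of a cube catch a nonzero point of every lattice whose determinant is
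somewhat smaller than the volume of the cube. In section 3 we see that the
convex hull of such translates is not much larger than the cube, and we give a
criterion for the existence of dense lattice packings. In section 4 we attach to
a graph a polytope with few facets. It contains large parts of the random
translates if the graph has a large independent set, and it satisfies the
criterion if all independent sets are small. Section 5 deals with oracles.

\medskip
For the rest of the paper we fix $\eps$ and a power of two $q\ge128$, and we put
\begin{equation}\label{constants}
\begin{split}
 &\gamma=1/q,\qquad \rho=1+\gamma,\qquad \ell=1+2\gamma,\qquad r=8q^2,\\
 &\theta=1/r=\gamma^2/8,\qquad \eta=\gamma\,(5+2\ln q).
\end{split}
\end{equation}
We take $q$ so large that $e^{\eta}\le2^{\eps/2}$. Then
\begin{equation}\label{eta}
 4e^{5\gamma d}\le 4e^{\eta d}\le2^{\eps d}\qquad\text{for } d\ge4/\eps .
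\end{equation}
Implied constants, and the meaning of ``sufficiently large'', depend only on
$\eps$.

\section{Necessary conditions for admissible lattices}\label{sec:necessary}

The following lemma is the source of our upper bounds on $\delta^*$. We prove it
first for a single lattice, by Blichfeldt's pigeonhole argument, and then
discretize the space of lattices. Playing a random body against a net of this
kind goes back to Gluskin \cite{Gluskin}. It was recently used for lattice
coverings by Li and Liu \cite{LiLiu}. In section 4 it will be essential that the
set $A$ is arbitrary.

\begin{lemma}\label{hitting}
Let $A\subset W^d$ be a Borel set with $\vol(A)\ge2^{d-1}$, and let
$v^1,\dots,v^N$ be independent and uniformly distributed in $W^d$. There is a
constant $c_0=c_0(\theta)$ such that the following holds with probability at
least $1-\exp(c_0d^4-N/4)$. Every lattice $\Lambda$ with
\begin{equation}\label{family}
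 \det\Lambda\le2^{d-2}\quad\text{and}\quad\Lambda\cap\theta W^d=\{0\}
\end{equation}
contains a nonzero point of the form
\begin{equation}\label{point}
 x=v^i-b+e\qquad\text{with } v^i\in A,\quad b\in A,\quad\|e\|_\infty\le\theta .
\end{equation}
\end{lemma}

\begin{proof}
First we fix a lattice $\Lambda$ satisfying \eqref{family} and set
$$
 U=\{v\in A:(v+\Lambda)\cap A=\{v\}\}.
$$
The translates of $U$ by the vectors of $\Lambda$ are pairwise disjoint. Hence
$\vol(U)\le\det\Lambda\le2^{d-2}$, and each $v^i$ falls into $A\setminus U$ with
probability at least $1/4$. Thus, except with probability at most $e^{-N/4}$,
\begin{equation}\label{exact}
 v^i-b\in\Lambda\setminus\{0\}\quad\text{for some $i$ with $v^i\in A$ and some }
 b\in A .
\end{equation}

Next we choose bounded bases. Let $\mu_1\le\dots\le\mu_d$ be the successive
minima of $\Lambda$ with respect to $W^d$. We have $\mu_1>\theta$, and
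$\mu_1\cdots\mu_d\le\det\Lambda$ by Minkowski's second theorem. Therefore
$\det\Lambda\ge\theta^d$ and $\mu_d\le(2/\theta)^d$. Every lattice has a basis of
vectors of norm at most $d\mu_d$ (see \cite{Cassels}, Chapter V). So
$\Lambda=B\Z^d$ for a matrix $B$ with entries in $[-H,H]$, where
$H=d\,(2/\theta)^d$. For every such $B$, Cramer's rule gives
\begin{equation}\label{cramer}
 Bz\in2W^d\quad\Longrightarrow\quad
 \|z\|_\infty\le d!\cdot2H^{d-1}\theta^{-d}\le H^{2d}.
\end{equation}

Now we cover $[-H,H]^{d\times d}$ by cubes of edge length
$\sigma=\theta/(dH^{2d})$. Since $\ln H=O(d)$, this needs at most
$(2H/\sigma+1)^{d^2}\le\exp(c_0d^4)$ cubes. From each cube which contains a basis
$B'\in[-H,H]^{d\times d}$ of a lattice satisfying \eqref{family}, we select one
such basis. The selection does not depend on the $v^i$. So with the asserted
probability \eqref{exact} holds for all selected lattices.

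Assume that it does. Let $\Lambda=B\Z^d$ satisfy \eqref{family}, with $B$ as
above, and let $B'$ be the basis selected from a cube containing $B$. There is a
$z\in\Z^d\setminus\{0\}$ with $B'z=v^i-b$ and $v^i,b\in A$. By \eqref{cramer},
applied to $B'$, we have $\|Bz-B'z\|_\infty\le d\sigma H^{2d}=\theta$. Thus
$x=Bz$ is the required point.
\end{proof}

\section{Convex bodies close to the cube}\label{sec:cube}

Here we collect three deterministic facts. The first says that adding the convex
hull of a few points changes the volume of a cube only slightly on the
exponential scale. Its proof uses Maurey's sampling argument (see
\cite{Pisier}). We write $s_+=\max\{s,0\}$.

\begin{lemma}\label{volume}
Let $V\subset W^m$ be a nonempty set of at most $Q$ points. Then
$$
 \vol\left(\rho W^m+\conv(\pm V)+\gamma^2m\,O^m\right)
 \le(2Q)^{q^4}\,2^me^{4\gamma m}.
$$
\end{lemma}

\begin{proof}
A point $y\in\conv(\pm V)$ is the expectation of a random element of $\pm V$.
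Let $\bar y$ be the average of $q^4$ independent copies of this element. Each
coordinate of $\bar y$ has variance at most $q^{-4}$, and so the expectation of
$\|\bar y-y\|_1$ is at most $\gamma^2m$. There are at most $(2Q)^{q^4}$ averages
of $q^4$ elements of $\pm V$. Hence our body is covered by that many translates
of $T=\rho W^m+2\gamma^2m\,O^m$.

Every $x\in T$ satisfies $\sum_i(|x_i|-\rho)_+\le2\gamma^2m$, and therefore
$$
 \vol(T)\le e^{2\gamma m}\left(\int_\R e^{-(|s|-\rho)_+/\gamma}\,ds\right)^m
 =e^{2\gamma m}(2+4\gamma)^m\le2^me^{4\gamma m}. \qedhere
$$
\end{proof}

Next we replace the Minkowski sum by explicit inequalities. Let
$\Gamma=\theta\Z\cap[-1,1]$, a set of $2r+1$ numbers which contains $0$ and
$\pm1$. For a finite nonempty $V\subset W^m$ let
\begin{equation}\label{block}
 K(V)=\Big\{x\in\R^m:\langle u,x\rangle\le\rho\|u\|_1+
 \max_{w\in V}|\langle u,w\rangle|\ \text{ for all }
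 u\in\Gamma^m\setminus\{0\}\Big\}.
\end{equation}

\begin{lemma}\label{description}
We have $K(V)\subset(\rho+1)W^m$ and
$$
 \rho W^m+\conv(\pm V)\;\subset\;K(V)\;\subset\;
 \rho W^m+\conv(\pm V)+\gamma^2m\,O^m .
$$
\end{lemma}

\begin{proof}
The right hand side of the inequality in \eqref{block} is the support function
$h(u)$ of $\rho W^m+\conv(\pm V)$, so this body lies in $K(V)$. Taking for $u$
the unit vectors and their negatives we get $K(V)\subset(\rho+1)W^m\subset3W^m$.

Let $x\in K(V)$ and $\|u\|_\infty=1$, and choose $u'\in\Gamma^m$ with
$\|u-u'\|_\infty\le\theta$. Then
$$
 \langle u,x\rangle\le h(u')+3\theta m\le h(u)+6\theta m\le h(u)+\gamma^2m .
$$
Since $\|\cdot\|_\infty$ is the support function of $O^m$, the last inclusion
follows.
\end{proof}

Our dense packings will come from sublattices of $\ell\Z^d$. They are found by
the usual averaging over congruences modulo a prime, as in the proofs of the
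Minkowski--Hlawka theorem (cf.~\cite{Cassels}, Chapter VI).

\begin{lemma}\label{dense}
Let $K\in\Kd_0$ with $\vol(K)\ge2^{d-1}$ and $d\ge4/\eps$. Suppose that every
$z\in\Z^d$ with $\ell z\in K$ satisfies $\|z\|_1\le2\gamma d$. Then
$\delta^*(K)\ge2^{-\eps d}$.
\end{lemma}

\begin{proof}
For $Z=\{z\in\Z^d:\|z\|_1\le2\gamma d\}$ we have
$$
 \#Z\le\sum_{z\in\Z^d}\gamma^{\|z\|_1-2\gamma d}
 =q^{2\gamma d}\left(\frac{1+\gamma}{1-\gamma}\right)^d
 \le q^{2\gamma d}e^{3\gamma d}.
$$
Let $p$ be a prime with $\#Z<p\le2\,\#Z$. All coordinates of points of $Z$ have
absolute value less than $\#Z$, and so no nonzero point of $Z$ vanishes modulo
$p$. For such a point $z$ and a uniformly chosen $a\in(\Z/p\Z)^d$, the congruence
$\langle a,z\rangle\equiv0$ holds with probability $1/p$. Hence there is an $a$
for which it holds for no nonzero $z\in Z$.

The lattice $\{\ell z:z\in\Z^d,\ \langle a,z\rangle\equiv0\bmod p\}$ is then
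admissible for $K$, and thus $\Delta(K)\le\ell^dp\le2e^{\eta d}$. By
\eqref{density} and \eqref{eta} we obtain
$\delta^*(K)\ge e^{-\eta d}/4\ge2^{-\eps d}$.
\end{proof}

\section{The polytope of a graph}\label{sec:graph}

Let $G$ be a graph with vertices $1,\dots,n$, and let $\alpha(G)$ be the largest
size of an independent set. We say that two vertices {\em conflict} if they are
equal or adjacent. We put
$$
 k=\lfloor\sqrt n\rfloor,\qquad m=5q^5\lceil\log_2n\rceil,\qquad d=km,\qquad
 N=n^3 .
$$
Throughout the section $n$ is sufficiently large. In particular $d\ge4/\eps$ and
\begin{equation}\label{m}
 m\ge q^5\ln(4n^5).
\end{equation}
We split a vector $x\in\R^d$ into $k$ {\em blocks}
$x^{(1)},\dots,x^{(k)}\in\R^m$.

The polytope has two kinds of inequalities. The first kind lets each block
protrude from the cube in certain random directions, which are labelled by the
vertices of $G$. The second kind forbids $r$ blocks to protrude simultaneously
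in directions with pairwise conflicting labels.

\begin{algorithm}[The polytope $P_G$]\label{algorithm}\hfill
\par\noindent{\rm Input:} A graph $G$ with $n$ vertices.
\par\noindent{\rm Output:} A polytope $P_G\in\Kd_0$.
\begin{enumerate}
\item[{\rm P1.}] For $1\le j\le k$, $1\le a\le n$ and $1\le i\le N$ choose
independently a uniformly distributed point $v^{j,a,i}\in W^m$, and round its
coordinates down to multiples of $\theta$. Call the result $w^{j,a,i}$. Let
$$
 V_{j,a}=\{w^{j,a,i}:1\le i\le N\},\qquad V_j=V_{j,1}\cup\dots\cup V_{j,n}.
$$
\item[{\rm P2.}] List the inequalities {\rm (cf.~\eqref{block})} which express
\begin{equation}\label{first}
 x^{(j)}\in K(V_j),\qquad1\le j\le k .
\end{equation}
\item[{\rm P3.}] For all distinct $j_1,\dots,j_r$, all pairwise conflicting
vertices $c_1,\dots,c_r$ and all $w^t\in\pm V_{j_t,c_t}$, $1\le t\le r$, list the
inequality
\begin{equation}\label{second}
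 \sum_{t=1}^r\langle w^t,x^{(j_t)}\rangle\le8m .
\end{equation}
\item[{\rm P4.}] Let $P_G$ be the set of solutions of \eqref{first} and
\eqref{second}.
\end{enumerate}
\end{algorithm}

Only the rounded points enter the output. Their coordinates are uniformly
distributed on $2r$ values, so they can be generated exactly from random bits.
The points $v^{j,a,i}$ serve only for the analysis. Since $r$ is a constant and
$m=O(\log n)$, the number of inequalities is at most
$$
 k\,(2r+1)^m+(2n^5)^r=n^{O(1)}=d^{O(1)},
$$
and the algorithm runs in polynomial time. Clearly $P_G=-P_G$. Moreover
\begin{equation}\label{sandwich}
 \theta W^d\subset\inte P_G\quad\text{and}\quad P_G\subset(\rho+1)W^d ,
\end{equation}
by Lemma \ref{description} and because the left hand side of \eqref{second} is
at most $r\theta m=m$ on $\theta W^d$.

Most of the cube is nearly orthogonal to all the chosen directions. To make this
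precise, for a set $S$ of pairs $(j,a)$ let
$$
 A(S)=\left\{y\in W^d:|\langle w,y^{(j)}\rangle|\le\theta m\ \text{ for all }
 (j,a)\in S\text{ and }w\in V_{j,a}\right\}.
$$

\begin{lemma}\label{bulk}
For every outcome of step {\rm P1} and every $S$ we have
$\vol(A(S))\ge2^{d-1}$.
\end{lemma}

\begin{proof}
Let $y$ be uniformly distributed in $W^d$. For fixed $w\in W^m$ the number
$\langle w,y^{(j)}\rangle$ is a sum of $m$ independent variables with mean $0$
and values in $[-1,1]$. By Hoeffding's inequality \cite{Hoeffding} its absolute
value exceeds $\theta m$ with probability at most $2\exp(-\theta^2m/2)$. As
$\theta^2/2=1/(128q^4)\ge q^{-5}$, this is at most $1/(2n^5)$ by \eqref{m}. There
are at most $knN\le n^5$ conditions.
\end{proof}

First we consider graphs in which all independent sets are small.

\begin{lemma}\label{small}
If $\alpha(G)\le n^{1/(2r)}$, then $\delta^*(P_G)\ge2^{-\eps d}$ for every
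outcome of step {\rm P1}.
\end{lemma}

\begin{proof}
We verify the hypotheses of Lemma \ref{dense}. If $S$ consists of all pairs,
then $A(S)\subset P_G$, and so $\vol(P_G)\ge2^{d-1}$.

Now let $z\in\Z^d$ and $x=\ell z\in P_G$. Since $\rho+1<2\ell$, it follows from
\eqref{sandwich} that $z\in\{-1,0,1\}^d$. We call an index $j$ {\em heavy} if
$\|z^{(j)}\|_1\ge\gamma m$. For a heavy $j$ we may take $u=z^{(j)}$ in
\eqref{block}, which gives
$$
 \ell\,\|z^{(j)}\|_1\le\rho\,\|z^{(j)}\|_1+
 \max_{w\in V_j}|\langle w,z^{(j)}\rangle| .
$$
As $\ell-\rho=\gamma$, there are a vertex $c(j)$ and a vector
$w(j)\in\pm V_{j,c(j)}$ such that
\begin{equation}\label{heavy}
 \langle w(j),x^{(j)}\rangle\ge\ell\gamma\|z^{(j)}\|_1>\gamma^2m=\frac{8m}{r}.
\end{equation}

We join two heavy indices $j\ne j'$ if $c(j)$ and $c(j')$ conflict. By
\eqref{second} and \eqref{heavy} the resulting graph has no clique of size $r$.
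Let $s=\alpha(G)$. The graph has no independent set of size $s+1$ either, since
the labels of such a set would be distinct and pairwise nonadjacent in $G$.
Hence, by the bound of Erd\H{o}s and Szekeres \cite{ES} for Ramsey numbers, the
number of heavy indices is less than
$$
 \binom{r+s-1}{r-1}\le(s+1)^{r-1}\le2^{r}\,n^{\frac12-\frac1{2r}}\le\gamma k .
$$
The last inequality holds because $n$ is large. So the heavy blocks contribute at
most $\gamma km$ to $\|z\|_1$, and the same is true for the other blocks. Thus
$\|z\|_1\le2\gamma d$.
\end{proof}

A large independent set, on the other hand, excludes all dense lattices at once.

\begin{lemma}\label{large}
If $\alpha(G)\ge k$, then $\delta^*(P_G)\le2^{-(1-\eps)d}$ with probability at
least $1-2^{-n}$.
\end{lemma}

\begin{proof}
We begin with the volume. We have $\#V_j\le n^4$, and
$(2n^4)^{q^4}\le e^{\gamma m}$ by \eqref{m}. So Lemmas \ref{volume} and
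\ref{description} give, for every outcome,
\begin{equation}\label{volP}
 \vol(P_G)\le\prod_{j=1}^k\vol(K(V_j))\le2^de^{5\gamma d}.
\end{equation}

Let $a_1,\dots,a_k$ be distinct vertices which form an independent set, and let
$S=\{(j,a):a\ne a_j\}$. We condition on all points $v^{j,a,i}$ with $(j,a)\in S$.
This fixes the set $A=A(S)$, while
$$
 v^i=\left(v^{1,a_1,i},\dots,v^{k,a_k,i}\right),\qquad1\le i\le N,
$$
are still independent and uniformly distributed in $W^d$. By Lemma \ref{bulk} we
may apply Lemma \ref{hitting}. Since $d^4=O(n^2\log^4n)$ and $N=n^3$, its
conclusion holds with probability at least $1-2^{-n}$. We claim that in this
event
\begin{equation}\label{Delta}
 \Delta(P_G)>2^{d-2}.
\end{equation}

Otherwise there is an admissible lattice $\Lambda$ with $\det\Lambda\le2^{d-2}$.
It satisfies \eqref{family} on account of \eqref{sandwich}, and so it contains a
nonzero point $x=v^i-b+e$ as in \eqref{point}. We show that $x\in\inte P_G$,
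which is a contradiction.

For each $j$ we have
$$
 \|x^{(j)}-w^{j,a_j,i}\|_\infty\le\theta+1+\theta<\rho ,
$$
and hence $x^{(j)}\in\inte K(V_j)$ by Lemma \ref{description}.

Next consider one of the inequalities \eqref{second}. The vertices
$c_1,\dots,c_r$ conflict pairwise, whereas no two of $a_{j_1},\dots,a_{j_r}$
conflict. So there is at most one $t$ with $c_t=a_{j_t}$. The corresponding term
is at most $\|x^{(j_t)}\|_1\le3m$. For every other $t$ we have $(j_t,c_t)\in S$.
Since $v^i,b\in A(S)$ and $\|e\|_\infty\le\theta$, such a term is at most
$3\theta m$. Altogether
$$
 \sum_{t=1}^r\langle w^t,x^{(j_t)}\rangle\le3m+3r\theta m=6m<8m .
$$
This proves \eqref{Delta}. Together with \eqref{density}, \eqref{volP} and
\eqref{eta} it gives
$$
 \delta^*(P_G)\le4e^{5\gamma d}\,2^{-d}\le2^{-(1-\eps)d}. \qedhere
$$
\end{proof}

It remains to invoke the hardness of the independence number. The following gap
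version is due to H{\aa}stad \cite{Hastad}, with a randomized reduction, and to
Zuckerman \cite{Zuckerman}, with a deterministic one. They state it for cliques,
that is, for the complementary graph.

\begin{theorem}[H{\aa}stad, 1999; Zuckerman, 2007]\label{HZ}
Let $0<\beta<1/2$ and $L\in{\rm NP}$. There is a polynomial time algorithm which
assigns to a word $\omega$ a graph $G$ with $n\ge2$ vertices such that
$\alpha(G)\ge n^{1-\beta}$ if $\omega\in L$, and $\alpha(G)\le n^{\beta}$ if
$\omega\notin L$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{HZ} with $\beta=1/(2r)$. We may assume that $n$ exceeds any
prescribed constant. Indeed, for smaller $n$ we can compute $\alpha(G)$ and
replace $G$ by a fixed large empty or complete graph, as appropriate. Then we
return $P_G$. Statement i) is Lemma \ref{small}, and statement ii) follows from
Lemma \ref{large}, since $n^{1-\beta}\ge k$.
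\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For a) we use Theorem \ref{main} with $\eps/3$ in place of $\eps$. By its proof
we may assume $d\ge12/\eps$. The bounds in i) and ii) then differ by the factor
$2^{(1-2\eps/3)d}>2\cdot2^{(1-\eps)d}$. So an approximation of $\delta^*$ within
$2\cdot2^{(1-\eps)d}$ decides whether $\omega\in L$, with bounded error. A
packing lattice as in a) also provides such an approximation, because we can
compute its determinant and estimate $\vol(P)$ within a factor $2$ by
\cite{DFK}.

Suppose that a set as in b) exists, and let $L\in{\rm NP}$. Given $\omega$, a
verifier generates the polytope of Theorem \ref{main} with public coins and asks
for a certificate that it belongs to this set. If $\omega\notin L$ there always
is one, and if $\omega\in L$ there is one with probability at most $0.01$. Thus
${\rm coNP}\subset{\rm AM}$, and by \cite{BHZ} this implies that the polynomial
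hierarchy collapses.
\end{proof}

\section{Convex bodies given by an oracle}\label{sec:oracle}

Now we suppose that an algorithm knows only that $K\in\Kd_0$ and
$W^d\subset K\subset dW^d$, and that it may ask for any point whether it belongs
to $K$. We count these queries and do not restrict the remaining computation.
The argument follows the pattern of the lower bound for the diameter in
\cite{BGKKLS}.

\begin{theorem}\label{oracle}
For every $\eps'\in(0,1)$ there is a $c>0$ such that, for all sufficiently large
$d$, no randomized algorithm with at most $e^{cd}$ membership queries
approximates $\delta^*(K)$ within the factor $2^{(1-\eps')d}$ for all such
bodies $K$.
\end{theorem}

\begin{proof}
We use the constants \eqref{constants} which belong to $\eps=\eps'/3$. Let $V$
consist of $N=d^5$ independent uniformly distributed points $v^i\in W^d$, and let
$$
 K_0=\rho W^d+\gamma^2d\,O^d,\qquad
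 K_1=\conv\left(K_0\cup\big((\pm V)+\rho W^d\big)\right).
$$
For large $d$ both bodies lie between $W^d$ and $dW^d$.

If $z\in\Z^d$ and $\ell z\in K_0$, then
$\gamma\|z\|_1\le\sum_i(\ell|z_i|-\rho)_+\le\gamma^2d$. Hence
$\delta^*(K_0)\ge2^{-\eps d}$ by Lemma \ref{dense}.

By Lemma \ref{volume} we have $\vol(K_1)\le2^de^{5\gamma d}$ for large $d$. We
apply Lemma \ref{hitting} with $A=W^d$. Every point of the form \eqref{point}
lies in $v^i+(1+\theta)W^d\subset\inte K_1$. So with probability $1-o(1)$ we have
$\Delta(K_1)>2^{d-2}$, and then $\delta^*(K_1)\le2^{-(1-\eps)d}$. In this event
no number approximates both densities within the factor $2^{(1-\eps')d}$.

Let $x\notin K_0$ be fixed. There is a $u$ with $\|u\|_\infty=1$ and
$\langle u,x\rangle>\rho\|u\|_1+\gamma^2d$. If $x\in K_1$, then
$|\langle u,v^i\rangle|>\gamma^2d$ for some $i$. By Hoeffding's inequality this
has probability at most $2d^5\exp(-\gamma^4d/2)$.

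Put $c=\gamma^4/4$. We fix the random choices of an algorithm with at most
$e^{cd}$ queries and run it on $K_0$. The queried points do not depend on $V$.
Hence with probability $1-o(1)$ none of them lies in $K_1\setminus K_0$, and then
the algorithm returns the same number for $K_1$ as for $K_0$. It follows that its
probabilities of success on $K_0$ and on the random body $K_1$ add up to at most
$1+o(1)$. So they cannot both be at least $2/3$.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item[a)] The polytopes $P_G$ have a rather simple description. Each inequality
involves only $O(\log d)$ variables, and the coefficients of the variables come
from the fixed finite set $\Gamma$. The degree of the polynomial bound on the
number of inequalities grows as $\eps\to0$.
\item[b)] The random choices of the reduction are needed only for Lemma
\ref{hitting}. We do not know whether they can be avoided, that is, whether
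Corollary \ref{cor} a) holds for deterministic algorithms under the hypothesis
${\rm P}\ne{\rm NP}$ alone.
\item[c)] In our results the dimension is part of the input. They say nothing
about a fixed dimension, about polytopes given by their vertices, or about the
density of densest non-lattice packings.
\end{enumerate}

\end{document}
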